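\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\varphi}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\title{The Optimal Surface Gravity Bound for Barotropic $\p$-Static Perfect Fluid Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branca, Colombo, Mastrolia, Mastropietro and Rigoli characterized the hemisphere among compact $m$-dimensional $\p$-static perfect fluid space-times through the surface gravity of the boundary, for a fluid with $\mu+p\geq0$ and $(m-2)\mu+mp$ constant. We replace this particular equation of state with an arbitrary one, and we find the optimal lower bound for the normalized surface gravity in every dimension. For $m=3,4$ the hemisphere is still the only minimizer. For every $m\geq5$ it is not a minimizer: the best constant is the minimum of an explicit function of one variable, and its logarithm is asymptotic to $-\frac{\pi}{2}\sqrt m$. We also prove rigidity in all dimensions when $(m-2)\mu+mp$ is a non-decreasing function of the lapse.
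\end{abstract}

\tableofcontents

\chapter{Introduction}

\section{Setting and Main Results}

The Cosmic No-Hair Conjecture of Boucher, Gibbons and Horowitz \cite{BGH} asks whether the hemisphere is the only compact, simply connected vacuum static space with positive scalar curvature and connected boundary. Counterexamples exist in dimension at least four \cite{GHP,CDPR}. On the other hand, Borghini and Mazzieri \cite{BM1} proved that in every dimension the hemisphere is the only vacuum solution with least normalized surface gravity. We study how much of this survives in the presence of matter.

Let $(M,g)$ be a compact, connected Riemannian manifold of dimension $m\geq3$ with $\partial M\neq\emptyset$. Consider $\p:M\to(N,h)$, $U:N\to\mathbb R$, $u,\mu,p:M\to\mathbb R$, all smooth up to the boundary, and a constant $\alpha>0$. Write $\ric^\p=\ric-\alpha\p^*h$, with trace $S^\p$, and let $\tau(\p)$ be the tension field. Following \cite{BCMMR}, we call $(M,g)$ a \emph{$\p$-static perfect fluid space-time} ($\p$-SPFST) if $u\geq0$, $u^{-1}(0)=\partial M$ and
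\begin{equation}\label{sys}
\begin{cases}
i)\ \hess(u)=u\left\{\ric^\p-\frac1{m-1}\left(\frac{S^\p}2-p+U(\p)\right)g\right\},\\
ii)\ \Delta u=\frac u{m-1}\left[mp-mU(\p)+\frac{m-2}2S^\p\right],\\
iii)\ u\tau(\p)=-d\p(\nabla u)+\frac u\alpha(\nabla U)(\p),\\
iv)\ \mu+U(\p)=\frac12S^\p,\\
v)\ (\mu+p)\nabla u=-u\nabla p.
\end{cases}
\end{equation}
The potential $U$ is \emph{weakly convex} if $\hess(U)\geq0$. We set
\[
\lambda=\frac{2U(\p)-(m-2)\mu-mp}{m(m-1)},\qquad \kappa=\max_{\partial M}|\nabla u|,\qquad T=\max_Mu .
\]
The result that we improve is the following.

\begin{theorem}[{\cite[Theorems 1.14 and 6.3]{BCMMR}}]\label{old}
Let $(M,g)$ be a compact $\p$-SPFST with connected boundary, $U$ weakly convex and $\mu+p\geq0$. If $(m-2)\mu+mp$ is constant and $\kappa^2\leq\max_M(\lambda u^2)$, then $(M,g)$ is a round hemisphere and $\p$ is constant.
\end{theorem}

In \cite[Theorem 6.3]{BCMMR}, and later in \cite[Theorem 1.3]{BMR}, constancy is relaxed to a differential inequality, which in the present setting reads
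\begin{equation}\label{super}
\operatorname{div}\left(u^{3-2m}\nabla\big((m-2)\mu+mp\big)\right)\leq0 .
\end{equation}
Constancy of $(m-2)\mu+mp$ prescribes a linear equation of state with a fixed slope. We allow any equation of state.

\begin{defi}
A $\p$-SPFST is \emph{barotropic} if $\mu$ and $p$ are functions of $u$, locally Lipschitz on $(0,T)$.
\end{defi}

By Lemma \ref{eos}, this holds whenever $\mu=F(p)$ for some Lipschitz function $F$. No sign or monotonicity is required of $F$.

To describe the optimal constant, put $n=m-2$ from now on. For $z\geq0$ let $\vartheta=\arctan(z/\sqrt{n+1})$, and let $a=a(z)\in(0,1]$ be determined by
\begin{equation}\label{defa}
a^{n/2}(1-a)=\frac{2n^{n/2}z}{(n+1+z^2)^{m/2}},\qquad(ma-n)(1-z)\geq0 .
\end{equation}
Define
\begin{equation}\label{Gamma}
\Gamma_m(z)=\frac{n+1+z^2}{4(n+1)a}\left(\frac{ma-n}{1-z}\right)^2e^{-n\vartheta/\sqrt{n+1}},\qquad c_m=\min_{z\geq0}\Gamma_m(z),
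\end{equation}
where $\Gamma_m$ is extended by continuity to $z=1$.

\begin{theorem}\label{main}
Let $(M,g)$ be a compact barotropic $\p$-SPFST of dimension $m\geq3$, with possibly disconnected boundary. Assume that $U$ is weakly convex and $\mu+p\geq0$. Then $\lambda$ takes a single value $\lambda_0$ on $\partial M$, and
\begin{equation}\label{ineq}
\kappa^2\geq c_m\,\lambda_0\max_Mu^2 .
\end{equation}
Moreover:
\begin{itemize}
\item[i)] If $m=3$ or $m=4$, then $c_m=1$. Equality holds if and only if $(M,g)$ is a round hemisphere and $u$ is a multiple of its height function. In this case $\p$, $\mu$, $p$ are constant and $\mu=-p$.
\item[ii)] If $m\geq5$, then $e^{-\frac\pi2\sqrt m}<c_m<1$ and \eqref{ineq} is strict. The constant $c_m$ cannot be increased, even for rotationally symmetric metrics on a ball with $\p$ constant and $U\equiv0$. As $m\to\infty$, $\log c_m\sim-\frac\pi2\sqrt m$.
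\end{itemize}
\end{theorem}

Under the assumptions of Theorem \ref{old} the function $\lambda$ is constant. Thus, for $m=3,4$, part i) extends that theorem to every equation of state, and part ii) shows that the same extension is false for every $m\geq5$. Rigidity can be restored in all dimensions by a monotonicity assumption.

\begin{theorem}\label{mono}
In the assumptions of Theorem \ref{main}, suppose that $(m-2)\mu+mp$ is a non-decreasing function of $u$. Then, regarding $\lambda$ as a function of $u$,
\begin{equation}\label{ineq2}
\kappa^2\geq\int_0^T2t\lambda(t)\,dt\geq\max_M(\lambda u^2).
\end{equation}
If the first inequality is an equality, then $(M,g)$ is a round hemisphere and $\p,\mu,p$ are constant.
\end{theorem}

\begin{rem}
Theorem \ref{mono} contains Theorem \ref{old} for every $m$. It also contains the version with \eqref{super} for barotropic fluids, since the minimum principle on the sets $\{u\geq t\}$ shows that \eqref{super} implies the required monotonicity. The results of \cite{BCMMR,BMR} under \eqref{super} do not assume barotropy, and to that extent they are not covered here. We do not know whether barotropy can be removed from Theorem \ref{main}.
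\end{rem}

\begin{rem}
In Section \ref{sharp} we show that, in every dimension, $\lambda_0T^2$ cannot be replaced by $\max_M(\lambda u^2)$ in the rigidity statement. We also show that \eqref{ineq} fails for every positive constant if the assumption on $U$ is dropped.
\end{rem}

\section{Some Remarks on the Method}

We first bound $|\nabla u|^2$ by the corresponding quantity for a rotationally symmetric model with the same equation of state. Comparisons of this kind were used for asymptotically flat stars, under conditions on the equation of state, by Beig and Simon \cite{BS} and by Lindblom and Masood-ul-Alam \cite{LM}. In vacuum, Borghini and Mazzieri \cite{BM2} compared with the Schwarzschild--de Sitter family. Here the model is produced by a sweeping argument, which needs no condition on the equation of state.

We then minimize the surface gravity over all models by turning it into a line integral in a plane. This idea goes back to Bondi's bounds for fluid spheres \cite{Bondi}; see also \cite{KS}. The extremal configurations consist of a de Sitter core, an explicit fluid layer, and a Schwarzschild--de Sitter or Nariai exterior.

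\chapter{Preliminaries}

\begin{lemma}\label{eos}
If $\mu=F(p)$ with $F$ Lipschitz, then the $\p$-SPFST is barotropic.
\end{lemma}

\begin{proof}
Extend $F$ to a Lipschitz function on $\mathbb R$ and fix $x_0\in\operatorname{int}(M)$. Let $P$ solve $P'=-F(P)-P$ with $P(\log u(x_0))=p(x_0)$. By \eqref{sys} v), along any curve in $\operatorname{int}(M)$ issuing from $x_0$ the functions $p$ and $P(\log u)$ solve the same Lipschitz Cauchy problem. Hence $p=P(\log u)$ on $\operatorname{int}(M)$. Since $P$ is monotone, $p$ equals $\lim_{s\to-\infty}P(s)$ on $\partial M$.
\end{proof}

In the rest of this chapter and in the next one, the assumptions of Theorem \ref{main} are in force. Set
\[
W=|\nabla u|^2,\qquad\sigma=\frac{\mu+p}{m-1}\geq0,\qquad Q=\frac{2(U(\p)-p)}{m(m-1)} .
\]
Equations i), ii) and iv) of \eqref{sys} are equivalent to
\begin{equation}\label{ric}
\Delta u=-m\lambda u,\qquad\ric=\frac{\hess(u)}u+\big(m\lambda+(m-1)\sigma\big)g+\alpha\p^*h .
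\end{equation}
In particular $\hess(u)=O(u)$. On each component of $\partial M$, $|\nabla u|$ is a positive constant \cite[Proposition 3.1]{BCMMR}. Hence $u$ is comparable to the distance from $\partial M$, and
\begin{equation}\label{crude}
W\leq\kappa^2+C_0u^2\quad\text{on }M
\end{equation}
for some $C_0\geq0$. Bochner's formula and \eqref{ric} give, on $\operatorname{int}(M)$,
\begin{equation}\label{boch}
\mathcal LW=|\hess(u)|^2-mu\,g(\nabla\lambda,\nabla u)+(m-1)\sigma W+\alpha|d\p(\nabla u)|^2,
\end{equation}
where $\mathcal L=\frac12\Delta-\frac1{2u}g(\nabla u,\nabla\,\cdot\,)$.

\begin{lemma}\label{data}
The function $U(\p)$ is constant. The functions $\sigma,Q,\lambda$ are continuous functions of $t=u\in[0,T]$, smooth near each value that $u$ takes at a regular point. Furthermore $\sigma(0)=0$, the quotient $\sigma/t$ is continuous on $[0,T]$, and
\begin{equation}\label{Q}
Q'=\frac{2\sigma}{mt},\qquad m\lambda=mQ-n\sigma .
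\end{equation}
In particular $Q$ is non-decreasing, $\lambda\leq Q$, and $Q(0)=\lambda(0)=\lambda_0$.
\end{lemma}

\begin{proof}
The first claim follows from Bekenstein's argument \cite{Bek}. By \eqref{sys} iii),
\[
\operatorname{div}\big(u\nabla(U(\p))\big)=u\operatorname{tr}\hess(U)(d\p,d\p)+\frac u\alpha|\nabla U|^2(\p).
\]
The left-hand side has zero integral, so $(\nabla U)(\p)\equiv0$. Thus $\sigma,Q,\lambda$ are functions of $u$. They are continuous because $u:M\to[0,T]$ is a quotient map, and near a regular point $u$ is a coordinate. Equation v) becomes $mu\nabla Q=2\sigma\nabla u$. It gives $\sigma(0)=0$, and it shows that $Q-\int_0^u\frac{2\sigma(t)}{mt}dt$ is constant on $M$. The second identity in \eqref{Q} follows from the definitions.
\end{proof}

\begin{lemma}\label{hopf}
The function $\widehat W(t)=\max_{\{u=t\}}W$ has a positive lower bound on each compact subset of $[0,T)$.
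\end{lemma}

\begin{proof}
It suffices to find a regular point on each level $\{u=t\}$ with $0<t<T$, since such a point gives a lower bound on all nearby levels. If $\lambda(t)\geq0$, the Lipschitz property gives $\Delta(u-t)\leq C(u-t)$ in $\{u>t\}$, near $\{u=t\}$. If $\lambda(t)<0$, then $\Delta(t-u)<0$ near $\{u=t\}$. Accordingly, choose a small ball in $\{u>t\}$ or in $\{u<t\}$ touching the level set, and apply Hopf's boundary lemma.
\end{proof}

\chapter{A Comparison Theorem}

The \emph{model system} associated with $\sigma$ and $Q$ is
\begin{equation}\label{model}
V'=2t\big((m-1)y-m\lambda\big),\qquad y'=\frac\sigma t+\frac{mt\,y(y-\lambda)}V .
\end{equation}
Solutions are always required to satisfy $V>0$. The coefficients are continuous on $[0,T]$, so solutions depend continuously on $(V(0),y(0))$. As we check in Section \ref{sharp}, \eqref{model} describes rotationally symmetric fluids with $u=t$ and $|\nabla u|^2=V$.

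\begin{lemma}\label{cont}
If a solution satisfies $V\geq c>0$ on $[0,t_*)$, then it extends to $t_*$. On $[0,t_*)$ the quotient $\chi=y/V$ satisfies
\begin{equation}\label{chi}
\chi'\leq C-\tfrac n2t\chi^2,
\end{equation}
where $C$ depends on $c$ but not on the solution.
\end{lemma}

\begin{proof}
From \eqref{model} we have $\chi'=\frac\sigma{tV}-nt\chi^2+\frac{mt\lambda}V\chi$, which implies \eqref{chi}. So $\chi$ is bounded above, and hence so are $(\log V)'=2t((m-1)\chi-m\lambda/V)$, $V$ and $y$. Finally $y'\geq-mt\lambda^2/(4c)$, so $y$ is bounded below.
\end{proof}

\begin{lemma}\label{touch}
Let $(V,y)$ be a solution on $[0,T]$ with $V(0)>\kappa^2$. If $W\leq V(u)$ on $M$, then $W<V(u)$ on $M$.
\end{lemma}

\begin{proof}
Let $Z=W-V(u)$ and suppose $Z(x_0)=0$. Then $x_0$ is an interior regular point of $u$, so all the functions involved are smooth near $x_0$. There, put $\nu=\nabla u/|\nabla u|$ and $k=(m-1)y-m\lambda$, so that $V'=2tk$. We have
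\[
\hess(u)(\nu,\nu)=\frac{g(\nabla W,\nabla u)}{2W}=uk+O(|\nabla Z|).
\]
Hence the trace of $\hess(u)$ on $\nu^\perp$ is $-(m-1)uy+O(|\nabla Z|)$. By \eqref{boch} and the Cauchy--Schwarz inequality,
\[
\mathcal LW\geq u^2\big(k^2+(m-1)y^2\big)+\big((m-1)\sigma-mu\lambda'\big)V-C(|Z|+|\nabla Z|).
\]
On the other hand, \eqref{model} gives
\begin{align*}
\mathcal L(V(u))&=uk'W-m\lambda u^2k\\
&=u^2\big(m(m-1)y(y-\lambda)-m\lambda k\big)+\big((m-1)\sigma-mu\lambda'\big)V+O(|Z|).
\end{align*}
Since $m(m-1)y(y-\lambda)-m\lambda k=k^2+(m-1)y^2$, we obtain $\mathcal LZ\geq-C(|Z|+|\nabla Z|)$. By the strong maximum principle the set $\{Z=0\}$ is open. It is also closed and does not meet $\partial M$, which is a contradiction.
\end{proof}

\begin{proposition}\label{comp}
There is a solution of \eqref{model} on $[0,T)$ such that
\[
V(0)=\kappa^2,\qquad V\geq\widehat W,\qquad\liminf_{t\to T}V(t)=0 .
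\]
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of initial data whose solution exists on $[0,T]$. Let $\mathcal B$ be the set of those whose solution exists on $[0,T)$ and satisfies $V\geq\widehat W$. The set $\mathcal A$ is open. The set $\mathcal B$ is closed, by continuous dependence and Lemmas \ref{hopf} and \ref{cont}.

Fix $\eps\in(0,1]$. Call $s\in\mathbb R$ \emph{admissible} if $(\kappa^2+\eps,s)\in\mathcal A$ and the corresponding solution satisfies $W<V(u)$ on $M$. This is an open condition.

Let $\Lambda=\max|\lambda|$. If $s\geq\Lambda$, then $y$ is non-decreasing and $V\geq\kappa^2+\eps+((m-1)s-m\Lambda)t^2$. By \eqref{crude} and Lemma \ref{cont}, all large $s$ are admissible, uniformly in $\eps$.

If $s$ is admissible, then \eqref{chi} holds on $[0,T/2]$ with $C$ independent of $s$ and $\eps$, by Lemma \ref{hopf}. If $\chi(0)$ is sufficiently negative, \eqref{chi} forces $\chi$ to reach $-\infty$ before $T/2$. So the admissible values are bounded below, uniformly in $\eps$.

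It follows that the numbers $s_\eps=\inf\{s:\text{every }s'>s\text{ is admissible}\}$ are bounded and are not admissible. We have $(\kappa^2+\eps,s_\eps)\in\mathcal B$, and Lemma \ref{touch} shows that this pair is not in $\mathcal A$. Letting $\eps\to0$ along a sequence, we find $(\kappa^2,s_0)\in\mathcal B\setminus\mathcal A$. By Lemma \ref{cont}, its solution has $\inf V=0$.
\end{proof}

\begin{lemma}\label{yY}
Let $(V,y)$ be as in Proposition \ref{comp}. Let $Y$ be continuous on $[0,T]$, with $Y\geq\max\{\lambda,0\}$ and $\frac m2Q-Y$ non-decreasing. Then $y\leq Y$.
\end{lemma}

\begin{proof}
Suppose $y-Y=\delta>0$ at some $t_*$. We have $(y-\frac m2Q)'=mty(y-\lambda)/V$, which is non-negative as long as $y\geq Y$. Hence $y\geq Y+\delta$ on $[t_*,T)$, and there $y'\geq mt\delta^2/V$ and $V'\geq-C$. Since $\liminf_{t\to T}V=0$, the last inequality gives $V\leq C(T-t)$. Therefore $y\to+\infty$ as $t\to T$. Then $V'>0$ near $T$, a contradiction.
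\end{proof}

\chapter{Analysis of the Model System}

In this chapter we consider solutions of \eqref{Q} and \eqref{model} with $\sigma\geq0$ piecewise continuous and $Q>0$.

\section{Reduction to a Plane}

For $t>0$ let
\[
A=\frac{\sqrt V}{nt},\qquad B=\frac{ty}{\sqrt V},\qquad K=B^2+\frac{mQ-2y}n,\qquad\partial_r=-\sqrt V\frac d{dt}.
\]
Then $y=nAB$, and \eqref{Q}, \eqref{model} become
\begin{equation}\label{AB}
\begin{gathered}
\partial_rA=\tfrac mnQ-\sigma+nA^2-(n+1)AB,\qquad\partial_rB=-nAB-B^2-\sigma,\\
\partial_r(\tfrac mnQ)=-2\sigma A .
\end{gathered}
\end{equation}
It follows that $\partial_rK=-2BK$. Suppose that $K>0$, and set
\[
\eta=\frac A{\sqrt K}>0,\qquad\xi=\frac{A-B}{\sqrt K}.
\]
Then
\begin{equation}\label{back}
y=n\eta(\eta-\xi)K,\qquad mQ=n(1+\eta^2-\xi^2)K .
\end{equation}
In particular $1+\eta^2-\xi^2>0$, and so
\[
D=1+(n+1)\eta^2-\xi^2>0 .
\]
Denoting $K^{-1/2}\partial_r$ by a dot, \eqref{AB} gives
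\begin{equation}\label{plane}
\dot\xi=D,\qquad\dot\eta=1+\eta^2-\xi^2+n\xi\eta-\frac\sigma K,\qquad\dot t=-n\eta t .
\end{equation}
Thus $\xi$ is a strictly decreasing function of $t$, and we may use it as the independent variable:
\begin{equation}\label{LG}
\frac{d\log t}{d\xi}=-L(\xi,\eta),\qquad\frac{d\eta}{d\xi}=G(\xi,\eta)-\frac\sigma{KD},
\end{equation}
where $L=n\eta/D$ and $G=1-n\eta(\eta-\xi)/D$. Note that
\begin{equation}\label{dL}
\frac{\partial L}{\partial\eta}=-\frac{nE}{D^2},\qquad E=(n+1)\eta^2+\xi^2-1 .
\end{equation}
Finally, let $a=Q(0)/K(0)$. As $t\to0$ we have $\xi\to+\infty$ and
\begin{equation}\label{lim}
(t\xi)^2\to\frac a{n^2}\,\frac{V(0)}{Q(0)},\qquad\xi(\eta-\xi)\to\frac{ma-n}{2n}.
\end{equation}

\section{The Extremal Solutions}\label{ext}

The left-hand side of the equation in \eqref{defa} increases on $[0,n/m]$ and decreases on $[n/m,1]$. The right-hand side increases on $[0,1]$ and decreases to $0$ on $[1,\infty)$. The two maxima are equal. Hence $z\mapsto a(z)$ is a homeomorphism of $[0,\infty)$ onto $(0,1]$.

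Fix $z\geq0$, and let $t_0=(n+1)^{-1/2}$ and $t_1=t_0e^{-n\vartheta/(2\sqrt{n+1})}$. We define a solution on $[0,1)$ in three pieces. Each piece is checked by substitution, and $V,y,Q$ are continuous at the junctions.

\smallskip
\emph{The core, $t_0\leq t<1$.} Take $V=1-t^2$, $y=Q=1$, $\sigma=0$. Here $\xi=(1-(n+1)t^2)/(nt)$ ranges over $(-1,0]$.

\smallskip
\emph{The layer, $t_1\leq t\leq t_0$.} For $\psi\in[0,\vartheta]$ and $w=\sqrt{n+1}\tan\psi$, take
\begin{gather*}
t=t_0e^{-n\psi/(2\sqrt{n+1})},\qquad Q=e^{-\psi/\sqrt{n+1}}\cos\psi,\\
V=nQt^2,\qquad y=(1-w)Q,\qquad\sigma=\tfrac mn(1+w)Q .
\end{gather*}
Here $\xi=\sin\psi$ and $\eta=\cos\psi/\sqrt{n+1}$, so the layer lies on the ellipse $E=0$. We mark the values at $t_1$ with the index $1$. Then $\xi_1=z\eta_1$, $\eta_1^{-2}=n+1+z^2$ and $Q_1=n\eta_1^2K_1$.

\smallskip
\emph{The exterior, $0\leq t\leq t_1$.} Take $\sigma=0$ and $Q=Q_1$. If $z=1$, take $y=0$ and $V=nQ_1t_1^2+mQ_1(t_1^2-t^2)$. If $z\neq1$, let $\zeta=\eta_1-\xi_1$ and
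\[
f(\rho)=1-n\eta_1^2\rho^2-2\xi_1\eta_1\rho^{-n}.
\]
This function is concave, with $f(1)=\zeta^2$ and $f'(1)=-2n\eta_1\zeta$. Let $\rho$ move from $1$, in the direction in which $f$ decreases, up to the zero $\rho_0$ of $f$. Take
\[
t^2=\frac{t_1^2f}{\zeta^2},\qquad V=\frac{K_1t_1^2(f')^2}{4\zeta^2},\qquad y=-\frac{K_1f'}{2\rho}.
\]
Then $K=K_1/\rho^2$ and $a=n\eta_1^2\rho_0^2$. The equation $f(\rho_0)=0$ is the one in \eqref{defa}, and $\rho_0f'(\rho_0)=n-ma$ has the sign of $z-1$.

\smallskip
In both cases we obtain $y\leq Q$ and
\begin{equation}\label{value}
\frac{Q(0)}{K(0)}=a(z),\qquad\frac{V(0)}{Q(0)}=\Gamma_m(z),\qquad\text{with}\quad\Gamma_m(1)=2e^{-n\vartheta/\sqrt{n+1}} .
\end{equation}
By continuous dependence on the data at $t_1$, $\Gamma_m$ is continuous at $z=1$. Since $\Gamma_m(z)\to\infty$ as $z\to\infty$, the minimum in \eqref{Gamma} exists. Note that $\Gamma_m(0)=1$.

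We write $\eta_*(\xi)$ and $t_*(\xi)$, for $\xi>-1$, for this solution, and set $t_*(-1)=1$. When $\sigma=0$, at a point of the ellipse with $\xi\geq0$ equation \eqref{plane} gives $\dot E=2m(n+1)\eta^2(\eta+\xi)>0$. Therefore
\begin{equation}\label{out}
E(\xi,\eta_*(\xi))>0\qquad\text{for }\xi>\xi_1 .
\end{equation}

\begin{proposition}\label{ode}
Let $\sigma\geq0$ be continuous, let $Q(0)>0$, and let $(V,y)$ be a solution on $[0,T)$ with $y\leq Q$. Then, for some $z\geq0$,
\[
V(0)\geq\Gamma_m(z)\,Q(0)\,T^2 .
\]
Equality is possible only if $z=0$ and $\sigma\equiv0$.
\end{proposition}

\begin{proof}
From $y\leq Q$ we get $K\geq Q>0$, so $a\in(0,1]$. Choose $z$ with $a(z)=a$, and consider the corresponding extremal solution. By \eqref{back}, the condition $y\leq Q$ reads
\begin{equation}\label{mass}
(\eta-\xi)\big((n+1)\eta-\xi\big)\leq1 .
\end{equation}
Since $\eta>0$, this forces $\xi>-1$. So $\xi$ ranges over an interval $(\xi_0,\infty)$ with $\xi_0\geq-1$. We claim that on this interval
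\begin{equation}\label{claim}
L(\xi,\eta)\leq L(\xi,\eta_*),\quad\text{with equality only where }\eta=\eta_* .
\end{equation}

\textbf{Case 1}: $\xi\leq0$. The left-hand side of \eqref{mass} is increasing in $\eta>0$ and equals $1$ at $\eta_*$. Hence $\eta\leq\eta_*$ and $E(\xi,\eta_*)=m\xi\eta_*\leq0$. Now \eqref{claim} follows from \eqref{dL}.

\textbf{Case 2}: $0\leq\xi\leq\xi_1$. By \eqref{dL}, $\eta_*$ is the only maximum point of $L(\xi,\cdot)$ on $(0,\infty)$.

\textbf{Case 3}: $\xi>\xi_1$. By \eqref{dL} and \eqref{out}, it is enough to prove that $\delta=\eta-\eta_*\geq0$. From \eqref{LG} and $\sigma\geq0$ we have $d\delta/d\xi\leq b(\xi)\delta$, where $b$ is the mean value of $\partial_\eta G$ between $\eta_*$ and $\eta$. By \eqref{lim}, both $\eta$ and $\eta_*$ are $\xi+O(\xi^{-1})$, so that
\[
b=-\xi^{-1}+O(\xi^{-3}).
\]
Thus $\delta e^{-\int b}$ is non-increasing, and $e^{-\int b}$ is asymptotic to a positive multiple of $\xi$. The two solutions have the same value of $a$, so \eqref{lim} gives $\xi\delta\to0$. Hence $\delta\geq0$, and the claim is proved.

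By \eqref{LG} and \eqref{claim}, the ratio $t(\xi)/t_*(\xi)$ is non-decreasing. Its limit at $\xi_0$ is $T/t_*(\xi_0)\geq T$. By \eqref{lim} and \eqref{value}, its square tends to $V(0)/(Q(0)\Gamma_m(z))$ as $\xi\to\infty$. This proves the inequality.

If equality holds, then $\xi_0=-1$ and $\eta\equiv\eta_*$. The function $\eta$ is $C^1$. If $z>0$, however, \eqref{LG} shows that $\eta_*$ has a corner at $\xi=0$, where the extremal value of $\sigma$ jumps. So $z=0$, and then \eqref{LG} gives $\sigma\equiv0$.
\end{proof}

\section{The Constants $c_m$}

\begin{proposition}\label{const}
We have $c_3=c_4=1$, and $e^{-\frac\pi2\sqrt m}<c_m<1$ for $m\geq5$. Moreover $\log c_m\sim-\frac\pi2\sqrt m$ as $m\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: $m=3$. Equation \eqref{defa} reads $\sqrt a(1-a)=\xi_1(1-\xi_1^2)$, with $\xi_1=z/\sqrt{2+z^2}$. With $R=\sqrt{8+z^2}$, the root selected by the sign condition is
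\[
\sqrt a=\frac{R-z}{2\sqrt{2+z^2}},\qquad\text{for which}\qquad3a-1=\frac{4R(1-z^2)}{(2+z^2)(R+3z)} .
\]
In terms of $x=z/\sqrt2$ we obtain
\[
\sqrt{\Gamma_3}=\frac{1+\sqrt2\,x}{x+(2-x^2)/\sqrt{4+x^2}}\;e^{-\arctan x/(2\sqrt2)} .
\]
Since
\[
1-\frac{2-x^2}{\sqrt{4+x^2}}\geq\frac{x^2}{\sqrt{4+x^2}}\geq\frac{x^2}{2+x},
\]
the (positive) denominator is at most $(2+3x)/(2+x)$. Also $(1+\sqrt2x)(2+x)\geq(1+\frac25x)(2+3x)$. Hence
\[
\sqrt{\Gamma_3}\geq\left(1+\tfrac25x\right)e^{-\arctan x/(2\sqrt2)} .
\]
The right-hand side equals $1$ at $x=0$, and it is increasing because $4\sqrt2(1+x^2)>5+2x$.

\textbf{Step 2}: $m=4$. Now $a(1-a)=4z/(3+z^2)^2$. With $R=\sqrt{9+2z+z^2}$ and $H=3+z^2+(1-z)R$, we find
\[
a=\frac H{2(3+z^2)},\qquad\Gamma_4=\frac{2R^2}{3H}\,e^{-2\vartheta/\sqrt3}.
\]
Using $H\,(3+z^2-(1-z)R)=16z$, we compute
\[
\frac{H'}H=\frac{R-3-3z}{2zR}=-\frac{4(2+z)}{R^2+3(1+z)R}.
\]
From $6R\leq R^2+9$ we get $2\big(R^2+3(1+z)R\big)\leq q$, where $q=36+24z+5z^2+z^3$. Therefore
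\begin{align*}
(\log\Gamma_4)'&\geq\frac{2(1+z)}{R^2}-\frac2{3+z^2}+\frac{8(2+z)}q\\
&=\frac{2\,(48z+114z^2+99z^3+41z^4+9z^5+z^6)}{(3+z^2)R^2q}\geq0 .
\end{align*}

\textbf{Step 3}: $m\geq5$. The quantity $\frac n{\sqrt{n+1}}\arctan\frac1{\sqrt{n+1}}$ increases with $n$. For $n=3$ it equals $\frac32\arctan\frac12>0.695>\log2$. By \eqref{value}, $c_m\leq\Gamma_m(1)<1$.

In the exterior $y\leq Q_1$, so $V'\leq-2tQ_1$ and $V(0)\geq V(t_1)+Q_1t_1^2=(n+1)Q_1t_1^2$. Hence
\[
\Gamma_m(z)\geq e^{-n\vartheta/\sqrt{n+1}}>e^{-\frac\pi2\sqrt m}.
\]
Finally, fix $\vartheta\in(0,\pi/2)$ and let $m\to\infty$, with $z=\sqrt{n+1}\tan\vartheta$. Equation \eqref{defa} gives $a\geq n\eta_1^2(2\xi_1\eta_1)^{2/n}\to\cos^2\vartheta$, while $(n+1+z^2)/(1-z)^2\to1/\sin^2\vartheta$. Thus $c_m\leq C(\vartheta)\,m\,e^{-n\vartheta/\sqrt{n+1}}$ for large $m$. Letting $\vartheta\to\pi/2$ yields the asymptotic formula.
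\end{proof}

\chapter{Rigidity and Sharpness}

\section{The Inequalities and the Equality Case}

The next lemma is the final step of \cite{BM1,BCMMR}. We include it since our boundary may be disconnected.

\begin{lemma}\label{rigid}
In the assumptions of Theorem \ref{main}, let $\sigma\equiv0$ and $\kappa^2=\lambda_0T^2$. Then $(M,g)$ is a round hemisphere, $u$ is a multiple of its height function, and $\p,\mu,p$ are constant, with $\mu=-p$.
\end{lemma}

\begin{proof}
By \eqref{Q}, $\lambda=Q=\lambda_0>0$, so $\mu=-p$ is constant. From \eqref{boch},
\[
\mathcal L(W+\lambda_0u^2)=|\hess(u)+\lambda_0ug|^2+\alpha|d\p(\nabla u)|^2 .
\]
The function $W+\lambda_0u^2$ is at most $\kappa^2$ on $\partial M$, and equals $\kappa^2$ where $u=T$. So it has an interior maximum and is constant. Hence $\hess(u)=-\lambda_0ug$.

By Reilly's version of Obata's theorem \cite[Lemma 3]{R}, a compact manifold with totally geodesic boundary carrying a non-trivial solution $u\geq0$ of this equation, vanishing on the boundary, is a hemisphere of curvature $\lambda_0$. Then $u$ is a multiple of the height function, and \eqref{ric} reduces to $\p^*h=0$.
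\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda_0\leq0$, then \eqref{ineq} holds strictly. Let $\lambda_0>0$ and take the solution given by Proposition \ref{comp}. Lemma \ref{yY} with $Y=Q$ gives $y\leq Q$. By Proposition \ref{ode},
\[
\kappa^2=V(0)\geq\Gamma_m(z)\lambda_0T^2\geq c_m\lambda_0T^2 .
\]
If equality holds in \eqref{ineq}, then $\sigma\equiv0$ and $c_m=\Gamma_m(0)=1$. By Proposition \ref{const} this requires $m\leq4$, and Lemma \ref{rigid} applies. Conversely, the hemisphere with its height function has $\kappa^2=\lambda_0T^2$. The remaining assertions on $c_m$ are Propositions \ref{const} and \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Now $\lambda$ is non-increasing, and $\lambda(T)\geq0$ because $\Delta u\leq0$ at a maximum point. So Lemma \ref{yY} applies with $Y=\lambda$ to the solution of Proposition \ref{comp}, and $y\leq\lambda$. Integrating the first equation of \eqref{model},
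\[
\kappa^2\geq\int_0^T2t\lambda\,dt+2(m-1)\int_0^Tt(\lambda-y)\,dt .
\]
This gives the first inequality in \eqref{ineq2}. The second holds because $\lambda$ is non-negative and non-increasing.

If the first inequality is an equality, then $y\equiv\lambda$, and \eqref{model} gives $\lambda'=\sigma/t\geq0$. Hence $\sigma\equiv0$ and $\lambda\equiv\lambda_0$, and we conclude by Lemma \ref{rigid}.
\end{proof}

\section{Examples}\label{sharp}

\begin{proposition}\label{ex}
For every $m\geq3$ and $z\geq0$ there is a sequence of rotationally symmetric barotropic $\p$-SPFSTs on the closed $m$-ball, with $\p$ constant, $U\equiv0$, $\mu+p\geq0$ and $\lambda_0>0$, along which $\kappa^2/(\lambda_0T^2)\to\Gamma_m(z)$.
\end{proposition}

\begin{proof}
For $z=0$ take the hemisphere. For $z>0$, approximate the function $\sigma$ of Section \ref{ext} in $L^1$ by uniformly bounded smooth functions $\sigma_j\geq0$ with compact support in $(t_1,t_0)$. Keep the core, and solve \eqref{Q} and \eqref{model} with $\sigma_j$ from $t_0$ down to $0$. The extremal solution has $V>0$ on $[0,t_0]$. So for large $j$ the new solutions exist on this interval, and $(V,y,Q)$ converges uniformly to the extremal triple. We have $K>0$, since $K'=2tyK/V$.

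Dropping the index $j$, define
\[
g=\frac{dt^2}V+\frac1Kg_{\mathbb S^{m-1}},\quad u=t,\quad p=-\frac{m(m-1)}2Q,\quad\mu=(m-1)\sigma-p .
\]
In the core this is a round cap centered at $t=1$. The metric is smooth up to $t=0$, so it is defined on a closed ball.

The warping function $\rho=K^{-1/2}$ satisfies $\partial_r\rho=B\rho$. By \eqref{AB}, the radial and tangential eigenvalues of $\ric$ are, respectively,
\[
-(m-1)(\partial_rB+B^2)=(m-1)(y+\sigma),\qquad y+\sigma+n(K-B^2)=mQ+\sigma-y .
\]
Those of $\hess(u)/u$ are $(m-1)y-m\lambda$ and $-y$. Hence \eqref{ric} holds, and \eqref{sys} v) follows from \eqref{Q}. Finally $T=1$, $\kappa^2=V(0)$ and $\lambda_0=Q(0)$, so \eqref{value} concludes the proof.
\end{proof}

\begin{rem}
For $z=1$ the extremal solution has
\[
V(0)=2e^{-\sqrt{n+1}\,\vartheta}\cos\vartheta<1,
\]
because $\sqrt{n+1}\,\vartheta\geq\sqrt2\arctan(1/\sqrt2)>\log2$. At the center of the examples, $\lambda u^2=1$. So for every $m\geq3$ there are non-round barotropic solutions with $\mu+p\geq0$ and $\kappa^2<\max_M(\lambda u^2)$. This is why Theorem \ref{main} uses the value of $\lambda$ on the boundary.
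\end{rem}

Our last example is modelled on the global monopole of Barriola and Vilenkin \cite{BV}.

\begin{proposition}
For every $m\geq3$ there are compact $\p$-SPFSTs with $\alpha=1$, $\mu=p=0$ and $\lambda=\lambda_0>0$ on $\partial M$, for which $\kappa^2/(\lambda_0T^2)$ is arbitrarily small. Hence the assumption on $U$ cannot be dropped from Theorem \ref{main}.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and $c,\eps>0$. Let $f=1-\rho^2-\delta\rho^2/(\rho^2+c^2)$, and let $\rho_0$ be its positive zero. On $\{\rho\leq\rho_0\}$ set
\[
g=\frac{d\rho^2}f+\rho^2g_{\mathbb S^{m-1}},\qquad u=e^{\eps\rho^2/2}\sqrt f .
\]
These are smooth on a closed ball $M$, with $u$ as a boundary coordinate. A computation gives
\[
\ric-\frac{\hess(u)}u+\frac{\Delta u}ug=(m-1)\eps\,d\rho^2+\beta\rho^2g_{\mathbb S^{m-1}}=:h,
\]
where
\[
\beta=\frac{\delta\rho^2\big(n\rho^2+(m+2)c^2\big)}{(\rho^2+c^2)^3}+(m-1)\eps f+\frac32\eps\rho f'+\eps^2\rho^2f .
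\]
For small $\eps$, $h$ is a smooth Riemannian metric on a Euclidean ball $N$ of radius slightly larger than $\rho_0$.

Let $\p:M\to N$ be the identity in polar coordinates. It is smooth, and it is a local diffeomorphism on $\operatorname{int}(M)$. Let $U=-(m-1)\Delta u/(2u)$, which is a smooth function of $\rho^2$, hence a function on $N$. Then \eqref{ric} holds with $\mu=p=0$. The contracted Bianchi identity gives
\[
h\big(u\tau(\p)+d\p(\nabla u)-u(\nabla U)(\p),\,d\p\big)=0,
\]
and hence \eqref{sys} iii).

We have $T\geq1$, since $u=1$ at the center. Letting first $\eps\to0$ and then $c\to0$, we get $\lambda_0\to1$ and $\kappa^2\to1-\delta$. It remains to take $\delta$ close to $1$.
\end{proof}

\end{document}
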